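\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{Convexity and the symplectic connection of a negatively curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hitchin associates to a closed Riemannian or Finsler surface of negative curvature a flat connection whose fibre is the symplectic cylinder $T^*S^1$. We give a short proof of the theorem which produces it, the same for both geometries. It rests on one observation: an even power of the Hilbert form is convex along the flow used in the construction. This convexity also serves to identify the fibre with the space of oriented geodesics in the universal covering.
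\end{abstract}

\centerline{MSC classification: 53C22 53C60 53D25}

\section{Introduction}

An oriented line in the Euclidean plane is determined by its direction and its signed distance $t$ from the origin, and these are canonical coordinates on $T^*S^1$. The same is true in the hyperbolic plane once $t$ is replaced by $\sinh t$. More generally, Ferrand \cite{Fer} showed that the oriented geodesics of a Hadamard manifold form a symplectic manifold isomorphic to the cotangent bundle of a sphere.

For a closed surface $\Sigma$ of negative curvature, Hitchin \cite{Hit} lets the origin vary and obtains a flat connection over $\Sigma$, whose holonomy is the action of $\pi_1(\Sigma)$ on this cylinder. He uses a flow to pull back the Hilbert form of the unit circle bundle $U$ to $U\times\R$. His Theorem 2 says that the exterior derivative of the result is decomposable and makes each fibre over $\Sigma$ a copy of the symplectic manifold $T^*S^1$, and Section 4.3 of his paper extends this to Finsler metrics.

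The substance of the theorem is that a certain function $f(t)$, the substitute for $\sinh t$, is a diffeomorphism of $\R$. In \cite{Hit} the whole pulled-back coframe is computed from initial value problems, the vanishing of $f'$ is excluded by examining its first zero, and surjectivity is a separate matter of exponential growth. For a Finsler metric the equation for $f$ acquires a first order term, so these steps are revisited and surjectivity is obtained by a different argument, concerning limits at infinity.

Here we replace all of these steps by the fact that {\it $f^m$ is convex for a suitable even integer $m$}. Away from a strict minimum a convex function on $\R$ has non-zero derivative, and it tends to infinity in both directions, so the two required properties of $f$ arrive together. The proof, in Section \ref{conn}, uses two Lie derivatives and the discriminant of a quadratic form, and the only effect of passing to a Finsler metric is on the value of $m$. Section \ref{geod}, which is not needed for the theorem, applies the same fact to the space of geodesics.

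The construction, the differential equation for $f$ and the use of $f$ as a fibre coordinate are all Hitchin's. For a Riemannian metric one can take $m=2$, and then the convexity is the classical one for the squared length of a Jacobi field, found in proofs of the Cartan--Hadamard theorem (\cite{dC}, Chapter 7). Composing with a very convex function to absorb a cross term is also a familiar device, for instance for defining functions of pseudoconvex domains. Our contribution is to notice that a power does this here, and that nothing further is then required.

\section{The symplectic connection}\label{conn}
\subsection{The structure equations}

Let $\Sigma$ be a closed connected oriented surface with a smooth Finsler metric, not necessarily reversible, and let $\pi:U\rightarrow\Sigma$ be its bundle of unit vectors, with fibres the circles $U_x$. Our starting point is Cartan's coframe (\cite{Br}, Theorem 1 and the remarks following it). This is a canonical basis of one-forms $\omega,\theta,\eta$ on $U$ satisfying
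\begin{equation}\label{str}
d\omega=\eta\wedge\theta,\qquad d\theta=-\eta\wedge(\omega+S\theta),\qquad d\eta=-(K\omega+C\eta)\wedge\theta
\end{equation}
for functions $S,C,K$ on $U$. In the dual basis $X,Y,Z$, the vector field $X$ generates the geodesic flow and $Z$ is tangent to the circles $U_x$. The form $\omega$ is the Hilbert form and $K$ is the curvature. We use the notation of \cite{Hit}; the invariants $I,J$ of \cite{Br} are $-S,-C$. For a Riemannian metric $S=C=0$, the function $K$ is the Gaussian curvature, and (\ref{str}) are the usual equations of the orthonormal frame bundle.

We assume that $K<0$. Since $U$ is compact, $Y$ has a flow $\psi_t$ defined for all $t$, and we can fix an even integer $m\ge 2$ such that
\begin{equation}\label{m}
C^2+4(m-1)K\le 0\quad\mbox{on } U.
\end{equation}

\subsection{Convexity}

\begin{prp}\label{convex}
For a tangent vector $v$ to $U$, put $v_t=D\psi_t(v)$ and $f(t)=\omega(v_t)$. Then $f'(t)=-\eta(v_t)$ and $f^m$ is convex.
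\end{prp}
\begin{prf}
Contracting (\ref{str}) with $Y$ gives ${\mathcal L}_Y\omega=-\eta$ and ${\mathcal L}_Y\eta=K\omega+C\eta$. Hence $f'=-\eta(v_t)$ and $f''=Cf'-Kf$, with $C$ and $K$ evaluated along the orbit, and so
$$(f^m)''=mf^{m-2}\left[(m-1)(f')^2+Cff'-Kf^2\right].$$
The quadratic form in brackets has positive leading coefficient and, by (\ref{m}), non-positive discriminant. As $m$ is even, $(f^m)''\ge 0$.
\end{prf}

\subsection{The theorem}

Let $M=U\times\R$, fibred over $\Sigma$ by $(u,t)\mapsto\pi(u)$, and let $F:M\rightarrow U$ be the map $F(u,t)=\psi_t(u)$.

\begin{thm}[Hitchin]\label{main}
For a closed oriented Riemannian or Finsler surface with $K<0$, the two-form $\alpha=d(F^*\omega)$ on $M$ has the following properties:
\begin{enumerate}
\item it is decomposable, and its restriction to every fibre $U_x\times\R$ is nondegenerate;
\item with this restriction, every fibre is symplectomorphic to $T^*S^1$ with its canonical form.
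\end{enumerate}
\end{thm}
\begin{prf}
By (\ref{str}), $\alpha=F^*\eta\wedge F^*\theta$, which is decomposable.

The tangent spaces of the fibre $U_x\times\R$ are spanned by $Z$ and $\partial/\partial t$. Since $DF(\partial/\partial t)=Y$ and $\omega(Y)=0$, on this fibre we have
$$F^*\omega=f\eta,\qquad\mbox{where } f(u,t)=\omega(D\psi_t(Z_u)).$$
Now $\eta$ trivializes the cotangent bundle of the circle $U_x$, and $f\eta$ is the pull-back of the tautological one-form by
$$\Phi:U_x\times\R\rightarrow T^*U_x,\qquad \Phi(u,t)=f(u,t)\,\eta_u .$$
Thus $\Phi$ pulls back the canonical symplectic form to $\alpha$, and everything follows if $\Phi$ is a diffeomorphism. For this we need, for each $u$, that $f'=\partial f/\partial t$ has no zero and that $\vert f\vert\rightarrow\infty$ as $\vert t\vert\rightarrow\infty$.

Apply Proposition \ref{convex} to $v=Z_u$. We have $f(0)=0$ and $f'(0)=-1$, so the convex function $h=f^m$ vanishes at $0$ and is positive at all nearby points. By convexity $h(t)/\vert t\vert$ does not decrease as $t$ moves away from $0$, so $h\rightarrow\infty$ in both directions and $th'(t)\ge h(t)>0$ for $t\ne 0$. Since $h'=mf^{m-1}f'$, these are the two properties we need.
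\end{prf}

The kernel of $\alpha$ is therefore a rank two distribution transverse to the fibres, and it is integrable because $\alpha$ is closed. This is Hitchin's flat connection.

\begin{ex}
For a Riemannian metric with $K=-1$ we have $f=-\sinh t$, and $h=\sinh^2t$. For a general Finsler metric the square may not suffice, since with $m=2$ the quadratic form in Proposition \ref{convex} is indefinite wherever $C^2>-4K$.
\end{ex}

\begin{rmk}
Compactness and strict negativity of $K$ were used only to obtain (\ref{m}) and the completeness of $Y$. So the theorem holds, with the same proof and $m=2$, for any complete oriented Riemannian surface with $K\le 0$. Here $Y$ is complete because a rotation of the circles $U_x$ through a right angle conjugates it to $X$.
\end{rmk}

\section{The space of geodesics}\label{geod}
\subsection{The universal covering}

We return to a closed Finsler surface with $K<0$. Let $\tilde\Sigma$ be its universal covering, $\tilde U$ the unit circle bundle of $\tilde\Sigma$ and $\tilde M=\tilde U\times\R$, keeping the same names for the lifted forms and flows. Write $\varphi_s$ for the flow of $X$, and $q:\tilde U\rightarrow{\mathcal G}$ for the projection to its space of orbits, which are the oriented geodesics.

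The next statement is Proposition 3 of \cite{Hit} together with its Finsler version. As in Section 4.3 there, we use the normal exponential map of a geodesic. The estimates come from Proposition \ref{convex}, applied this time to $X$ instead of $Z$.

\begin{prp}\label{cover}
The space ${\mathcal G}$ is a smooth surface with a symplectic form $\Omega$ such that $q^*\Omega=d\omega$. The map $(u,t)\mapsto(\pi(u),q(\psi_t(u)))$ is a $\pi_1(\Sigma)$-equivariant diffeomorphism $\tilde M\rightarrow\tilde\Sigma\times{\mathcal G}$ which pulls back $\Omega$ to $\alpha$.
\end{prp}
\begin{prf}
Fix $w\in\tilde U$ and put $G(s,t)=\psi_t(\varphi_s(w))$. We first show that $E=\pi\circ G:\R^2\rightarrow\tilde\Sigma$ is a diffeomorphism. With $v$ the value of $X$ at $\varphi_s(w)$,
$$G^*\omega=a\,ds,\qquad G^*\theta=b\,ds+dt,\qquad\mbox{where } a=\omega(v_t),\quad b=\theta(v_t).$$
At $t=0$ we have $a=1$, $a'=0$ and $b=0$, the prime denoting $\partial/\partial t$. The convex function $a^m$ thus has a minimum there, so $a\ge 1$ and $a$ is monotone on each side of $t=0$. From (\ref{str}), ${\mathcal L}_Y\theta=S\eta$, whence $b'=-Sa'$ and $\vert b\vert\le\sigma(a-1)$ with $\sigma=\max\vert S\vert$. On any tangent vector to $\R^2$ we therefore have
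$$\vert ds\vert\le\vert G^*\omega\vert,\qquad \vert dt\vert\le\vert G^*\theta\vert+\sigma\vert G^*\omega\vert .$$

Choose a Riemannian metric $g$ on $\Sigma$ and lift it to $\tilde\Sigma$. Since $\omega$ and $\theta$ vanish on $Z$ and $U$ is compact, $\omega^2+\theta^2$ is bounded by a constant multiple of $\pi^*g$. Hence $E^*g\ge\epsilon(ds^2+dt^2)$ for some $\epsilon>0$, and $E^*g$ is a complete Riemannian metric. A local isometry from a complete connected Riemannian manifold to a connected one is a covering (\cite{KN}, Chapter IV, Theorem 4.6). As $\tilde\Sigma$ is simply connected, $E$ is a diffeomorphism.

Now fix $x\in\tilde\Sigma$ and consider
$$\Theta:U_x\times\R\times\R\rightarrow\tilde U,\qquad \Theta(u,t,s)=\varphi_s(\psi_t(u)).$$
The equation $\Theta(u,t,s)=w$ says that $E(-s,-t)=x$ and $u=G(-s,-t)$, so it has exactly one solution for each $w$. By Theorem \ref{main} the pull-back of $d\omega$ to $U_x\times\R$ is nondegenerate, whereas $i_Xd\omega=0$. So $F$ immerses $U_x\times\R$ transversally to $X$, and the bijection $\Theta$ is a diffeomorphism.

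It follows that ${\mathcal G}$ is a surface, that $q$ is a submersion, and that $q\circ F$ maps each fibre $U_x\times\R$ diffeomorphically onto ${\mathcal G}$. The map in the statement is then a diffeomorphism, and it is equivariant because deck transformations commute with the flows. Finally $d\omega$ is closed with kernel spanned by $X$, so it descends to a symplectic form $\Omega$, and $\alpha=F^*q^*\Omega$.
\end{prf}

\subsection{Holonomy}

Proposition \ref{cover} shows that parallel translation exists along every path, and that the holonomy is the action of $\pi_1(\Sigma)$ on ${\mathcal G}$. Its Hamiltonian nature can be read off from the maps $\Phi$, which depend smoothly on $x$.

Over a smooth loop in $\Sigma$ with parameter $\tau$, the oriented circle bundle $U$ is trivial. Choose a trivialization, with angular coordinate $\phi$. Then $\Phi$ identifies each fibre of $M$ over the loop with $T^*S^1$, with canonical coordinates $(\phi,p)$, and
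$$F^*\omega=p\,d\phi+A\,d\tau$$
for some function $A(\phi,p,\tau)$. The horizontal lift $\partial/\partial\tau+W$ lies in the kernel of $dp\wedge d\phi+dA\wedge d\tau$, so on each fibre $i_W(dp\wedge d\phi)=dA$. The holonomy around the loop is thus generated by the time-dependent Hamiltonian $A$.

\end{document}
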